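\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newcommand{\Bu}{\bm u}\newcommand{\Bv}{\bm v}\newcommand{\Bn}{\bm n}
\newcommand{\By}{\bm y}\newcommand{\Bm}{\bm m}\newcommand{\BI}{\bm I}
\newcommand{\BP}{\bm P}\newcommand{\BQ}{\bm Q}\newcommand{\BR}{\bm R}
\newcommand{\BM}{\bm M}\newcommand{\BU}{\bm U}\newcommand{\BV}{\bm V}
\newcommand{\BZ}{\bm Z}\newcommand{\Bt}{\bm\tau}
\newcommand{\ve}{\varepsilon}\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}

\title{On the nonlinear Korn interpolation inequality\\ in thin domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Korn's interpolation inequality bounds the gradient of a displacement $\Bu$ in a domain of thickness $h$, and its leading term involves only the strain and the normal component $\Bu\cdot\Bn$. We determine what becomes of this inequality for finite deformations, in every dimension and for all $1<p<\infty$. It remains true after one adds the volume of the set where the deformation turns the domain upside down, and this form contains the linear inequality. Without that term it is false around every surface. It holds with $\|\Bu\cdot\Bn\|^\theta\|\Bu\|^{1-\theta}$ in place of $\|\Bu\cdot\Bn\|$ if and only if $\theta\le\frac{p-1}{p+1}$ when the domain has a free edge, and if and only if $\theta\le\frac{p^2-2p+3}{p^2+1}$ when it is closed or clamped. The previously known nonlinear estimate is the case $\theta=0$. These facts come from a two-sided bound on the best constant as a function of the sizes of $\Bu\cdot\Bn$, $\Bu$ and the strain. For closed or clamped domains we also keep $\theta=1$ by multiplying the lower order strain term by an optimal factor, which is $h^{-2/3}$ for $p=2$.
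\end{abstract}

\section{Introduction}
\label{sec:1}

Let $\Omega\subset\R^N$ be a domain of thickness of order $h$ around a compact hypersurface $S$ with unit normal $\Bn$. A displacement $\Bu$ of $\Omega$ has the linear strain $e(\Bu)$ and the nonlinear strain $d(\Bu)$, given by
\[
e(\Bu)=\tfrac12(\nabla\Bu+\nabla\Bu^T),\qquad d(\Bu)=\dist(\BI+\nabla\Bu,SO(N)).
\]
Korn's first inequality and the rigidity estimate of Friesecke, James and M\"uller \cite{FJM1,FJM2} control the gradient by these strains, with constants that degenerate as $h\to0$. The rate depends on the curvature of $S$. In the linear theory it has been found with the help of an interpolation inequality, introduced by Grabovsky and Harutyunyan \cite{GH1} and used in \cite{GH2,H1,Yao}. Its general form is due to Harutyunyan \cite[Theorem~3.1]{H2}: if $N=3$ and $S$ is a $C^3$ surface covered by principal coordinate patches, then
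\begin{equation}
\label{1.1}
\|\nabla\Bu\|^2\le C\left(\frac{\|\Bu\cdot\Bn\|\,\|e(\Bu)\|}{h}+\|\Bu\|^2+\|e(\Bu)\|^2\right)
\end{equation}
in $L^2(\Omega)$, with no boundary conditions. The estimate was extended to $L^p$, $1<p<\infty$, in \cite{H3}, and a version for shells that needs no principal coordinates was given by Yao \cite{Yao}. For finite deformations Harutyunyan \cite{H4} proved, for mid-surfaces that are merely bi-Lipschitz, the $L^p$ estimate
\begin{equation}
\label{1.2}
\|\nabla\Bu\|^2\le C\left(\frac{\|\Bu\|\,\|d(\Bu)\|}{h}+\|\Bu\|^2+\|d(\Bu)\|^2\right).
\end{equation}
As he points out there, the linearization of (\ref{1.2}) is weaker than (\ref{1.1}), because the whole displacement has replaced its normal component. The statement that would contain both results is the case $\theta=1$ of
\begin{equation}
\label{1.3}
\|\nabla\Bu\|^2\le C\left(\frac{\|\Bu\cdot\Bn\|^{\theta}\,\|\Bu\|^{1-\theta}\,\|d(\Bu)\|}{h}+\|\Bu\|^2+\|d(\Bu)\|^2\right).
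\end{equation}
To our knowledge, (\ref{1.3}) has not been proved or disproved for any $\theta>0$.

We settle this question for all $\theta$, $p$ and $N$. The case $\theta=1$ fails for every $S$, and there is exactly one reason. A sheet that is folded back onto itself has a large displacement gradient and almost no normal displacement. Once the volume of the overturned part is added to the right-hand side, (\ref{1.3}) holds with $\theta=1$. This estimate linearizes to (\ref{1.1}), under weaker hypotheses on $\Omega$ than in \cite{H2,H3}. We then bound the overturned volume optimally. The answer depends on whether the length lost in a fold can be supplied by a free edge or has to be recovered by stretching. For $p=2$ the largest admissible $\theta$ is $1/3$ in the first situation and $3/5$ in the second.

Several ingredients come from earlier work. The approximation of the gradient by a field of rotations is that of \cite{FJM1,FJM2}. Interpolating the tilt of the normal between $\Bu\cdot\Bn$ and the derivative of the local rotation goes back, in the linear setting, to Lewicka and M\"uller \cite{LM}. In their recent proof of sharp rigidity for a class of clamped hyperbolic shells, Chen and Yao \cite{CY} use the fact that the nonlinear strain bounds the linear surface strain from above, and integrate this bound along asymptotic curves. We integrate the same bound along geodesics, which requires no assumption on the curvature. The new elements are an estimate for the perimeter of the overturned set, the two ways of passing from its perimeter to its volume, and the matching Ans\"atze.

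\section{Definitions and notation}
\label{sec:2}

Let $N\ge2$, $1<p<\infty$ and $p'=p/(p-1)$. Let $\tilde S\subset\R^N$ be an embedded $C^3$ hypersurface without boundary, oriented by a unit normal $\Bn$. The mid-surface $S\subset\tilde S$ is compact, and it is the closure of a connected relatively open set $S^\circ$ whose boundary $\partial S$ is Lipschitz or empty. For each small $h>0$ we are given functions $g_1^h,g_2^h$ on $S$ with
\begin{equation}
\label{2.1}
h\le g_i^h\le c_1h,\qquad \operatorname{Lip}(g_i^h)\le c_2,\qquad i=1,2,
\end{equation}
and we put
\[
\Omega=\{x+t\Bn(x)\ :\ x\in S^\circ,\ -g_1^h(x)<t<g_2^h(x)\}.
\]
The slopes in (\ref{2.1}) may be of order one, whereas in \cite{H2,H3,H4} they are of order $h$. Functions on $S$ are extended to $\Omega$ independently of $t$. We distinguish two classes of admissible fields.
\begin{itemize}
\item[(F)] \emph{Free edge.} Here $\partial S\ne\emptyset$, and every $\Bu\in W^{1,p}(\Omega,\R^N)$ is admissible.
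\item[(C)] \emph{Closed or clamped.} Either $\partial S=\emptyset$ and every $\Bu\in W^{1,p}(\Omega,\R^N)$ is admissible, or $\partial S\neq\emptyset$ and the admissible fields are those with zero trace on the thin face, the part of $\partial\Omega$ lying over $\partial S$.
\end{itemize}

The symbol $\|\cdot\|$ denotes the $L^p$ norm, and $|A|$ the measure of a set $A$. On $S$ we use the area measure and on $\Omega$ the Lebesgue measure divided by $h$. The two norms of a function on $S$ are then comparable. The theorems are homogeneous in the measure, so they are not affected by this normalization. The positive constants $c,C,h_0$ depend only on $S,p,c_1,c_2$ unless indicated otherwise. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. Finally, $\BP=\BI-\Bn\otimes\Bn$, and $\nabla_S$ is the tangential gradient, taken componentwise in Cartesian coordinates.

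Since $\partial S$ is Lipschitz, there is $r_0\in(0,1)$ with the following property. For $x\in S$ and $0<r\le r_0$ there is a \emph{patch} $D$ with $S^\circ\cap B_r(x)\subset D\subset S^\circ\cap B_{Cr}(x)$ that is the image of $(0,r)^{N-1}$ under a $C$-bi-Lipschitz map. Taking the centers in a maximal $r/4$-separated subset of $S$, we obtain a \emph{cover at scale $r$}, whose overlap is bounded independently of $r$. Each patch carries a compactly supported Lipschitz weight $\varphi\ge0$ with $\int\varphi=1$ and $\varphi+r|\nabla_S\varphi|\lesssim r^{1-N}$. Poincar\'e's inequality and integration by parts give
\begin{equation}
\label{2.2}
\Big\|f-\int_D\varphi f\Big\|_{L^s(D)}\lesssim r\|\nabla_Sf\|_{L^s(D)}\quad(s=1,p),\qquad
\Big|\int_D\varphi\nabla_Sf\Big|\lesssim r^{-N}\int_D|f|.
\end{equation}

We use the geometric rigidity estimate in the following form. \textit{If $B\subset\R^N$ is the image of a cube under a $\Lambda$-bi-Lipschitz map and $\Bu\in W^{1,p}(B,\R^N)$, then there is $\BQ\in SO(N)$ such that}
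\begin{equation}
\label{2.3}
\|\BI+\nabla\Bu-\BQ\|_{L^p(B)}\le C(N,p,\Lambda)\|d(\Bu)\|_{L^p(B)}.
\end{equation}
See \cite{FJM1,FJM2} for $p=2$, \cite{CS} for general $p$, and \cite[Section~3.4]{NR} for the uniformity of the constant.

\section{Main results}
\label{sec:3}

For $0<\eta\le1$ let
\[
F_\eta(\Bu)=\{x\in\Omega\ :\ |(\BI+\nabla\Bu)\Bn+\Bn|<\eta\}.
\]
This is the set where the deformation $x+\Bu(x)$ nearly reverses the normal fibers.

\begin{theorem}[Nonlinear Korn interpolation inequality]
\label{th:3.1}
For $0<\eta\le1$, $h\in(0,h_0)$ and every $\Bu\in W^{1,p}(\Omega,\R^N)$,
\begin{equation}
\label{3.1}
\|\nabla\Bu\|^2\le \frac{C}{\eta^2}\left(\frac{\|\Bu\cdot\Bn\|\,\|d(\Bu)\|}{h}+\|\Bu\|^2+\|d(\Bu)\|^2+|F_\eta(\Bu)|^{2/p}\right).
\end{equation}
In particular (\ref{1.3}) holds with $\theta=1$ and constant $C\eta^{-2}$ whenever $|(\nabla\Bu)\Bn|\le2-\eta$ a.e., and the linear inequality (\ref{1.1}) holds in $L^p(\Omega)$ for all $\Bu$.
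\end{theorem}

The other results involve no overturned set. Define the exponents
\begin{equation}
\label{3.2}
\begin{aligned}
&\kappa=\frac1{p+1},&\quad&\theta_*=\frac{p-1}{p+1}&\quad&\text{in case (F)},\\
&\kappa=\frac{p-1}{p^2},&&\theta_*=\frac{p^2-2p+3}{p^2+1}&&\text{in case (C)}.
\end{aligned}
\end{equation}

\begin{theorem}[The optimal exponent]
\label{th:3.2}
Let $\theta\in[0,1]$. The inequality (\ref{1.3}) holds for all admissible $\Bu$ and all small $h$, with a constant independent of $\Bu$ and $h$, if and only if $\theta\le\theta_*$.
\end{theorem}

One may ask for the best bound of any form, and not just the best product of powers. For $1\le\alpha\le\beta$ let $K_h(\alpha,\beta)$ be the supremum of $\|\nabla\Bu\|/\ve$ over all admissible $\Bu$ and all $\ve>0$ such that
\begin{equation}
\label{3.3}
\|d(\Bu)\|\le\ve,\qquad\|\Bu\cdot\Bn\|\le\alpha h\ve,\qquad\|\Bu\|\le\beta h\ve.
\end{equation}
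The estimate (\ref{1.2}) says that $K_h\lesssim\sqrt\beta+\beta h$, while the linear theory suggests $\sqrt\alpha+\beta h$. The correct function is
\begin{equation}
\label{3.4}
\Psi(\alpha,\beta)=\sqrt\alpha+\min\left\{\alpha,\ \big(\alpha^{\frac{p-1}2}\beta\big)^\kappa\right\}.
\end{equation}

\begin{theorem}[The optimal bound]
\label{th:3.3}
For $h\in(0,h_0)$ and $1\le\alpha\le\beta$ one has $K_h(\alpha,\beta)\le C(\Psi(\alpha,\beta)+\beta h)$. In case (C), and in case (F) if $\partial S$ contains a relatively open piece of class $C^2$,
\begin{equation}
\label{3.5}
c\,\Psi(\alpha,\beta)\le K_h(\alpha,\beta)\le C\,\Psi(\alpha,\beta)\qquad\text{for all}\quad1\le\alpha\le\beta\le1/h.
\end{equation}
\end{theorem}

When there is no free edge, the leading term of (\ref{1.1}) can be kept as it is.

\begin{theorem}[Closed and clamped domains]
\label{th:3.4}
Let $\mu=\frac{2p-2}{2p-1}$. In case (C), for $h\in(0,h_0)$ and all admissible $\Bu$,
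\begin{equation}
\label{3.6}
\|\nabla\Bu\|^2\le C\left(\frac{\|\Bu\cdot\Bn\|\,\|d(\Bu)\|}{h}+\|\Bu\|^2+\frac{\|d(\Bu)\|^2}{h^{\mu}}\right).
\end{equation}
For no $S$ can the factor $h^{-\mu}$ be replaced by $o(h^{-\mu})$. In the clamped case the term $\|\Bu\|^2$ can be omitted, and $\|\Bu\|\le C(\|\Bu\cdot\Bn\|+\|d(\Bu)\|)$.
\end{theorem}

\section{The key lemmas}
\label{sec:4}

We make two reductions. First, if $\Bu$ is clamped, we enlarge $S$ within $\tilde S$, extend $g_i^h$ preserving (\ref{2.1}), and extend $\Bu$ by zero. None of the norms changes. So in the clamped case we may assume that $\Bu$ vanishes over a fixed neighborhood of $\partial S$. Second, the upper bounds in Theorems~\ref{th:3.2}--\ref{th:3.4} are stable under convergence in $W^{1,p}$, so in proving them we may take $\Bu$ Lipschitz. Only Lemma~\ref{lem:4.5} uses this.

We fix $\Bu$ and positive numbers $a,b,\ve$ with
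\begin{equation}
\label{4.1}
\|\Bu\cdot\Bn\|\le a\le b,\qquad\|\Bu\|\le b,\qquad\|d(\Bu)\|\le\ve,
\end{equation}
and we abbreviate
\[
E=\ve/h,\qquad G=\sqrt{aE}+b+\ve.
\]
Define on $S$
\[
\Bv(x)=\frac1{2h}\int_{-h}^h\Bu(x+t\Bn(x))\,dt,\qquad w=\Bv\cdot\Bn,\qquad\BV=\BP\Bv.
\]
Then $\|\Bv\|\lesssim b$ and $\|w\|\lesssim a$. We begin by transferring the problem to $S$.

\begin{lemma}
\label{lem:4.1}
There are a Lipschitz field $\BR$ on $S$, with values in the convex hull of $SO(N)$, and a function $\delta\ge0$ on $S$ such that, with $\BM=(\BR-\BI)\BP$,
\begin{gather}
\label{4.2}
\|\BI+\nabla\Bu-\BR\|+\|\delta\|\lesssim\ve,\qquad\|\nabla_S\BR\|\lesssim E,\qquad\|\Bn\cdot(\BR-\BI)\Bn\|\lesssim\frac ah+\ve,\\
\label{4.3}
\dist(\BR,SO(N))+|\nabla_S\Bv-\BM|\le\delta,\qquad|\BR-\BI|\lesssim|\BM|+\delta,\\
\label{4.4}
\xi\cdot\BM\xi\le-\tfrac12|\BM\xi|^2\quad\text{for every unit tangent vector }\xi.
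\end{gather}
In the clamped case $\Bv$ and $\BR-\BI$ vanish in a fixed neighborhood of $\partial S$.
\end{lemma}

\begin{proof}
Let $\{D_i\}$ be a cover at scale $h$, and $\{\zeta_i\}$ a subordinate Lipschitz partition of unity with $|\nabla_S\zeta_i|\lesssim1/h$. By (\ref{2.1}) the part of $\Omega$ over $D_i$ is a $C$-bi-Lipschitz image of a cube of side $h$. Let $\BQ_i$ be the rotation given there by (\ref{2.3}), with $\BQ_i=\BI$ if $\Bu$ vanishes on that part. Put $\BR=\sum\zeta_i\BQ_i$ and $\By=x+\Bu$. The identities
\[
\nabla\By-\BR=\sum_i\zeta_i(\nabla\By-\BQ_i),\qquad\nabla_S\BR=\sum_i(\BQ_i-\nabla\By)\otimes\nabla_S\zeta_i
\]
hold in $\Omega$ and give $\|\nabla\By-\BR\|+h\|\nabla_S\BR\|\lesssim\ve$. Let $\delta=\frac Ch\int_{-h}^h(|\nabla\By-\BR|+d(\Bu))\,dt$. Since $\int_{-h}^ht\,dt=0$, we have
\[
\nabla_S\Bv-\BM=\frac1{2h}\int_{-h}^h(\nabla\By-\BR)(\BP+t\nabla_S\Bn)\,dt,
\]
and the first part of (\ref{4.3}) follows. If $\BQ\in SO(N)$, then $\BQ\Bn$ is the cross product of the images of an oriented orthonormal tangent frame. Hence $|\BQ-\BI|\lesssim|(\BQ-\BI)\BP|$, which gives the second part. The last estimate in (\ref{4.2}) comes from
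\[
\frac3{2h^3}\int_{-h}^ht\,\Bu\cdot\Bn\,dt=\frac3{4h^3}\int_{-h}^h(h^2-t^2)\,\Bn\cdot(\nabla\Bu)\Bn\,dt,
\]
where the weight on the right has integral one. Finally $|\BR\xi|\le1$, so $|\BR\xi-\xi|^2\le2-2\xi\cdot\BR\xi$, which is (\ref{4.4}).
\end{proof}

From now on $X=\|\BR-\BI\|$. By Lemma~\ref{lem:4.1}, $\|\nabla\Bu\|+\|\nabla_S\Bv\|\lesssim X+\ve$, so our task is to bound $X$.

\begin{lemma}
\label{lem:4.2}
If $f\in W^{1,p}(S)$, $\Bm\in W^{1,p}(S,\R^N)$ and $0<r\le r_0$, then
\[
\|\Bm\|\lesssim\frac{\|f\|}r+r\|\nabla_S\Bm\|+\|\nabla_Sf-\Bm\|.
\]
\end{lemma}

\begin{proof}
On a patch $D$ at scale $r$, the second estimate in (\ref{2.2}) gives
\[
\Big|\int_D\varphi\,\Bm\Big|\lesssim r^{1-N}\int_D\Big(\frac{|f|}r+|\nabla_Sf-\Bm|\Big).
\]
Combine this with H\"older's inequality and the first estimate in (\ref{2.2}), and sum the $p$-th powers over a cover.
\end{proof}

The next lemma says that the gradient is controlled by the motion of the normal, and that the normal stays close to $\Bn$ or to $-\Bn$.

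\begin{lemma}
\label{lem:4.3}
One has
\begin{equation}
\label{4.5}
X\lesssim E+b\qquad\text{and}\qquad X\lesssim\|\BR\Bn-\Bn\|+b+\ve.
\end{equation}
If $b\le E$, there is a function $H\ge0$ on $S$ such that
\begin{equation}
\label{4.6}
|\BR\Bn-\Bn|\,|\BR\Bn+\Bn|\lesssim H+|\Bv|\quad\text{a.e.},\qquad\|H\|\lesssim\sqrt{aE}+\ve.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Apply Lemma~\ref{lem:4.2} to each component of $\Bv$ and the corresponding row of $\BM$. With (\ref{4.3}) we get $X\lesssim b/r+r(E+X)+\ve$. A small fixed $r$ gives the first part of (\ref{4.5}).

\textbf{Step 2.} Let $D$ be a patch at a small scale $r$ and $B=\{x+t\Bn:x\in D,\ |t|<r\}$. Define $\BU(x+t\Bn)=\Bv(x)$ on $B$, so that $\nabla\BU=\nabla_S\Bv\,(\BI+t\nabla_S\Bn)^{-1}$. Since $\BI+\BM=\BR-(\BR\Bn-\Bn)\otimes\Bn$, we have
\[
d(\BU)\lesssim|\BR\Bn-\Bn|+\delta+r|\BR-\BI|.
\]
The set $B$ is a $C$-bi-Lipschitz image of a cube of side $r$. Let $\BQ$ be given by (\ref{2.3}). Integrating $\BQ-\BI=\nabla\BU-(\BI+\nabla\BU-\BQ)$ against a bump function in $B$, and integrating by parts in the first term, we bound the constant $\BQ-\BI$ and obtain
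\[
\|\nabla\BU\|_{L^p(B)}\lesssim r^{-1}\|\BU\|_{L^p(B)}+\|d(\BU)\|_{L^p(B)}.
\]
Raise this to the power $p$, divide by $r$ and sum over a cover. Since $|\BR-\BI|\le|\nabla_S\Bv|+\delta+|\BR\Bn-\Bn|$, the result is $X\lesssim b/r+\|\BR\Bn-\Bn\|+\ve+rX$. A small fixed $r$ gives the second part of (\ref{4.5}).

\textbf{Step 3.} Let $b\le E$, so that $X\lesssim E$ and $a\le E$. Put
\[
\Bm=\BP(\BR-\BI)^T\Bn+(\nabla_S\Bn)\Bv.
\]
Then $|\nabla_Sw-\Bm|\le\delta$ and $|\nabla_S\Bm|\lesssim|\nabla_S\BR|+|\BR-\BI|+|\Bv|+|\nabla_S\Bv|$, so $\|\nabla_S\Bm\|\lesssim E$. Lemma~\ref{lem:4.2} with $f=w$ and $r=r_0\sqrt{a/E}$ gives $\|\Bm\|\lesssim\sqrt{aE}+\ve$. For $\BQ\in SO(N)$ one has
\[
|\BQ\Bn-\Bn|\,|\BQ\Bn+\Bn|=2\sqrt{1-(\Bn\cdot\BQ\Bn)^2}=2|\BP\BQ^T\Bn|.
\]
Taking for $\BQ$ a rotation nearest to $\BR$, we get (\ref{4.6}) with $H=|\Bm|+\delta$.
\end{proof}

In case (C) we will integrate along geodesics. Let $\Sigma$ be the set of pairs $z=(x,\xi)$, where $x\in S^\circ$ and $\xi$ is a unit tangent vector at $x$. We give $\Sigma$ the product of the area measure and the uniform probability measure in $\xi$, and regard functions on $S$ as functions on $\Sigma$. The geodesic flow $\mathcal G_sz$ is defined for $s$ in a maximal interval $I(z)$, and by Liouville's theorem it preserves the measure wherever it is defined. For a Lipschitz tangent field $\BV$ put $f(x,\xi)=\BV(x)\cdot\xi$. The acceleration of a geodesic is normal to $S$, so the derivative of $f$ along the flow is
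\begin{equation}
\label{4.7}
\dot f(x,\xi)=\xi\cdot(\nabla_S\BV)\xi\qquad\text{a.e.}
\end{equation}
This expression vanishes identically when $\BV$ is a Killing field of $S$.

\begin{lemma}[A one-sided Korn--Poincar\'e inequality]
\label{lem:4.4}
Let $S_0\subset S^\circ$ be a fixed compact set, with $S_0=S$ if $\partial S=\emptyset$. Let $\BV$ be a Lipschitz tangent field supported in $S_0$, and suppose that $\xi\cdot(\nabla_S\BV)\xi\le q(x)$ a.e.\ on $\Sigma$, where $q\ge0$. Then $\|\BV-\BZ\|\lesssim\|q\|$ for some Killing field $\BZ$, and $\BZ=0$ if $\partial S\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $e_S(\BV)$ be the symmetric part of $\BP\nabla_S\BV$. The matrix $q\BP-e_S(\BV)$ is positive semidefinite. By the divergence theorem its trace has integral $(N-1)\int q$. Thus $\|e_S(\BV)\|_{L^1}\lesssim\|q\|$.

In local coordinates, $e_S(\BV)$ is the Euclidean symmetrized gradient of the covariant components of $\BV$, up to terms of order zero. The embedding of $BD$ into $L^1$ is compact \cite{TS}. The usual argument by contradiction therefore gives a Killing field $\BZ$ with $\|\BV-\BZ\|_{L^1}\lesssim\|e_S(\BV)\|_{L^1}$. If $\partial S\ne\emptyset$ the argument gives this with $\BZ=0$, because a Killing field that vanishes on the open set $S^\circ\setminus S_0$ is zero. Replacing $\BV$ by $\BV-\BZ$, we may assume that $\|\BV\|_{L^1}\lesssim\|q\|$.

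Fix $r_1>0$ smaller than the injectivity radius of $S^\circ$ at all points of $S_0$. By (\ref{4.7}), for a.e.\ $z=(x,\xi)$ with $x\in S_0$ and for $0<s<r_1$,
\[
(\BV(x)\cdot\xi)_+\le|\BV|(\mathcal G_{-s}z)+\int_0^{r_1}q(\mathcal G_{-s'}z)\,ds'.
\]
Average over $\xi$ and over $s\in(r_1/2,r_1)$. The left-hand side becomes $c|\BV(x)|$. The first term on the right is at most $C\|\BV\|_{L^1}$, as one sees in geodesic polar coordinates at $x$. The second has $L^p(S_0)$ norm at most $C\|q\|$, by Jensen's inequality and Liouville's theorem.
\end{proof}

For our field $\BV=\Bv-w\Bn$, the estimates (\ref{4.3}) and (\ref{4.4}) give
\begin{equation}
\label{4.8}
\xi\cdot(\nabla_S\BV)\xi\le-\tfrac12|\BM\xi|^2+q,\qquad q=\delta+C|w|,\qquad\|q\|\lesssim a+\ve.
\end{equation}
The last lemma bounds the area of the overturned set by its perimeter. The reason behind it is that $S$ is shortened at a definite rate in that set.

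\begin{lemma}
\label{lem:4.5}
Let $\Bu$ be Lipschitz. Let $\chi\colon S\to[0,1]$ be a Lipschitz function that vanishes where $|\BR\Bn+\Bn|>1$, and let $\Pi>0$ satisfy $\int_S|\nabla_S\chi|\le\Pi$. Then
\begin{equation}
\label{4.9}
\|\chi\|^{p+1}\lesssim b\,\Pi+(b+\ve)^{p+1}.
\end{equation}
In case (C) one also has, with $b_*=\min\{b,a+\ve\}$,
\begin{equation}
\label{4.10}
\|\chi\|^{p^2}\lesssim(b_*\Pi)^{p-1}(a+\ve)+(a+\ve)^{p^2}.
\end{equation}
\end{lemma}

\begin{proof}
Where $\chi>0$ we have $|\BR\Bn-\Bn|\ge1$, hence $1\lesssim|\BM|+\delta$ by (\ref{4.3}), and so
\begin{equation}
\label{4.11}
1\lesssim|\BM|^2+\delta\qquad\text{a.e. on }\{\chi>0\}.
\end{equation}

\textbf{Step 1. Proof of (\ref{4.9}).} Summing (\ref{4.4}) over an orthonormal tangent frame gives $|\BM|^2\le-2\operatorname{tr}\nabla_S\Bv+C\delta$. Let $D$ be a patch at scale $r$ and $\bar\chi=\int_D\varphi\chi$. By (\ref{4.11}) and (\ref{2.2}),
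\[
\bar\chi\lesssim\int_D\varphi\,(|\BM|^2+\delta)\lesssim r^{1-N}\int_D\Big(\frac{|\Bv|}r+\delta\Big).
\]
Since $|\chi-\bar\chi|\le1$, we also have $\int_D|\chi-\bar\chi|^p\le\int_D|\chi-\bar\chi|\lesssim r\int_D|\nabla_S\chi|$. Summing over a cover, we obtain
\[
\|\chi\|^p\lesssim(b/r)^p+\ve^p+r\Pi.
\]
The choice $r=\min\{r_0,(b^p/\Pi)^{1/(p+1)}\}$ gives (\ref{4.9}).

\textbf{Step 2. A test function on $\Sigma$.} For $L>0$ define
\[
\Phi(z)=\sup_{s\in I(z)}e^{-|s|/L}\chi(\mathcal G_sz).
\]
This function is lower semicontinuous, and
\begin{equation}
\label{4.12}
\chi\le\Phi\le1,\qquad|\Phi(\mathcal G_sz)-\Phi(z)|\le(e^{|s|/L}-1)\Phi(z).
\end{equation}
Integrating the derivative of $\chi$ along the geodesic, we find for a.e.\ $z$ that
\[
\Phi(z)\le\chi(z)+\int_{I(z)}e^{-|s|/L}|\nabla_S\chi|(\mathcal G_sz)\,ds.
\]
With $A=\int_S\chi$, Liouville's theorem now gives
\begin{equation}
\label{4.13}
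\int_\Sigma\Phi^{p'}\le\int_\Sigma\Phi\le A+2L\Pi.
\end{equation}

\textbf{Step 3. Proof of (\ref{4.10}).} Let $\BZ$ be given by Lemma~\ref{lem:4.4} and (\ref{4.8}). Let $\BV_*$ be whichever of $\BV$ and $\BV-\BZ$ has the smaller norm, so that $\|\BV_*\|\lesssim b_*$. The function $f=\BV_*\cdot\xi$ is Lipschitz and has compact support in $\Sigma$. For small $s$ we therefore have
\[
\int_\Sigma\Phi\,(f\circ\mathcal G_s-f)=\int_\Sigma f\,(\Phi\circ\mathcal G_{-s}-\Phi).
\]
Dividing by $s$, letting $s\to0$ and using (\ref{4.12}), we get $|\int_\Sigma\Phi\dot f|\le L^{-1}\int_\Sigma\Phi|f|$. By (\ref{4.7}) and (\ref{4.8}) we have $\dot f\le-\frac12|\BM\xi|^2+q$, and hence
\[
\frac1{2(N-1)}\int_S\chi|\BM|^2\le\frac12\int_\Sigma\Phi|\BM\xi|^2\le\int_\Sigma\Phi\Big(q+\frac{|\BV_*|}L\Big).
\]
Recall that $\delta\le q$. By (\ref{4.11}), (\ref{4.13}) and H\"older's inequality,
\[
A\lesssim(A+L\Pi)^{1/p'}\Big(a+\ve+\frac{b_*}L\Big).
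\]
Take $L=b_*/(a+\ve)$. If $A\ge L\Pi$, then $A\lesssim(a+\ve)^p$. Otherwise $A^p\lesssim(b_*\Pi)^{p-1}(a+\ve)$. As $\|\chi\|^p\le A$, this proves (\ref{4.10}).
\end{proof}

\section{Proof of the main results}
\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{th:3.1}]
If $b>E$, then $X\lesssim b$ by (\ref{4.5}). Let $b\le E$, and let $A_\eta\subset S$ be the set where $|\BR\Bn+\Bn|<\eta/2$. Off this set we bound $|\BR\Bn-\Bn|$ by (\ref{4.6}), and on it by $2$. Then (\ref{4.5}) gives
\[
X\lesssim G/\eta+|A_\eta|^{1/p}.
\]
A point of $\Omega$ over $A_\eta$ either lies in $F_\eta(\Bu)$ or satisfies $|\BI+\nabla\Bu-\BR|\ge\eta/2$. Thus $|A_\eta|\lesssim|F_\eta(\Bu)|+(\ve/\eta)^p$. Letting $a,b,\ve$ decrease to the norms in (\ref{4.1}), we obtain (\ref{3.1}).

On $F_\eta(\Bu)$ one has $|(\nabla\Bu)\Bn|>2-\eta$, which proves the second assertion. For the third, apply (\ref{3.1}) with $\eta=1$ to $\lambda\Bu$, divide by $\lambda^2$ and let $\lambda\downarrow0$. By dominated convergence $d(\lambda\Bu)/\lambda\to|e(\Bu)|$ in $L^p$, while $|F_1(\lambda\Bu)|\le|\{|\nabla\Bu|>1/\lambda\}|=o(\lambda^p)$.
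\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{th:3.2}--\ref{th:3.4}]
Put $\alpha=a/(h\ve)$ and $\beta=b/(h\ve)$. Let $\beta_*=\beta$ in case (F) and $\beta_*=\min\{\beta,1/h\}$ in case (C). We define $\Psi$ by (\ref{3.4}) for all positive arguments, and we claim that
\begin{equation}
\label{5.1}
\|\nabla\Bu\|\lesssim\ve\,\Psi(\alpha,\beta_*)+b+\ve.
\end{equation}
Since $G=\ve\sqrt\alpha+b+\ve$, we may assume that $X\ge\Lambda G$ for a large constant $\Lambda$. Then (\ref{4.5}) forces $b\le E$ and $X\lesssim E$.

\textbf{Step 1. The overturned set.} Let $\psi$ be equal to $1$ on $[0,\frac12]$, equal to $0$ on $[1,\infty)$, and affine in between. For a small constant $\eta_0$, fixed in Step 2, put
\[
\chi=\psi(|\BR\Bn+\Bn|)\,\psi(|\Bv|/\eta_0).
\]
Where $\chi<1$, either $|\BR\Bn+\Bn|>1/2$ or $|\Bv|>\eta_0/2$. So (\ref{4.6}) gives $|\BR\Bn-\Bn|\lesssim\chi+H+|\Bv|$. By (\ref{4.5}) we get $X\lesssim\|\chi\|+G$, and for large $\Lambda$
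\begin{equation}
\label{5.2}
X\lesssim\|\chi\|.
\end{equation}
Where $\chi>0$ we have $\Bn\cdot(\BR-\BI)\Bn\le-1$. Hence $\|\chi\|\lesssim a/h+\ve$ by (\ref{4.2}), and for large $\Lambda$
\begin{equation}
\label{5.3}
X\lesssim a/h=\ve\alpha.
\end{equation}
In particular $\ve\lesssim a/h$, that is, $\ve\lesssim\sqrt{aE}$.

\textbf{Step 2. Its perimeter.} Let $T=\{\frac12\le|\BR\Bn+\Bn|\le1,\ |\Bv|\le\eta_0\}$. On $T$ we have $|\BR\Bn-\Bn|\ge1$, so $1\lesssim H+\eta_0$ there by (\ref{4.6}). We fix $\eta_0$ so small that $H\ge c$ on $T$. Then $|T|\lesssim\|H\|^p\lesssim(aE)^{p/2}$. Since $|\BR-\BI|\ge1$ on $T$,
\[
|\nabla_S\chi|\lesssim\mathbf 1_T\,(|\nabla_S\BR|+|\BR-\BI|)+\mathbf 1_{\{|\Bv|\ge\eta_0/2\}}|\nabla_S\Bv|.
\]
By the inequalities of H\"older and Chebyshev we may apply Lemma~\ref{lem:4.5} with
\begin{equation}
\label{5.4}
\Pi=C(\Pi_0+b^{p-1}X),\qquad\Pi_0=(aE)^{\frac{p-1}2}E.
\end{equation}

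\textbf{Step 3. Proof of (\ref{5.1}).} In case (F), the estimates (\ref{5.2}), (\ref{4.9}) and (\ref{5.4}) give $X^{p+1}\lesssim b\Pi_0+G^pX$. For large $\Lambda$ the last term is absorbed, and
\[
X^{p+1}\lesssim b\,\Pi_0=\ve^{p+1}\alpha^{\frac{p-1}2}\beta.
\]
In case (C) we use (\ref{4.10}) instead. The contribution of $b^{p-1}X$ is at most $C(G^pX)^{p-1}G$. It is absorbed together with $(a+\ve)^{p^2}$, and we are left with
\[
X^{p^2}\lesssim(b_*\Pi_0)^{p-1}(a+\ve).
\]
If $a\ge\ve$, then $b_*\Pi_0\le2a\Pi_0\le2G^{p+1}$ and $X\lesssim G$, which is impossible for large $\Lambda$. So $a<\ve$. Then $b_*\le2\min\{b,\ve\}=2h\ve\beta_*$, and
\[
X^{p^2}\lesssim\ve^{p^2}\big(\alpha^{\frac{p-1}2}\beta_*\big)^{p-1}.
\]
In both cases $X\lesssim\ve(\alpha^{\frac{p-1}2}\beta_*)^\kappa$. Together with (\ref{5.3}) this proves (\ref{5.1}).

\textbf{Step 4. Consequences.} The upper bounds in Theorem~\ref{th:3.3} are immediate from (\ref{5.1}).

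For Theorem~\ref{th:3.2}, let $Y$ be the minimum in (\ref{3.4}) and let $\lambda=\frac1\kappa-p-1\ge0$. Multiplying $Y^{1/\kappa}\le\alpha^{\frac{p-1}2}\beta$ by $Y^\lambda\le\alpha^\lambda$, and noting that
\[
\frac1\kappa+\lambda=\frac2{1-\theta_*},\qquad\frac{p-1}2+\lambda=\frac{\theta_*}{1-\theta_*},
\]
we find that
\begin{equation}
\label{5.5}
Y^2\le\alpha^{\theta_*}\beta^{1-\theta_*},\qquad\text{with equality and }Y=\alpha\text{ when }\beta=\alpha^{\frac1\kappa-\frac{p-1}2}.
\end{equation}
As $\alpha\le\beta$, it follows that $\ve^2\Psi^2\le4a^\theta b^{1-\theta}\ve/h$ for every $\theta\le\theta_*$. So (\ref{5.1}) gives (\ref{1.3}).

In case (C) we have $\kappa(p-1)<1$ and $\kappa/(1-\kappa(p-1))=\mu/2$. Young's inequality gives $\Psi(\alpha,\beta_*)\le\Psi(\alpha,1/h)\le2\sqrt\alpha+h^{-\mu/2}$, and (\ref{3.6}) follows.

Finally let $\Bu$ be clamped. Poincar\'e's inequality on $S$, applied to $\BR-\BI$ and then to $\Bv$, gives $X\lesssim E$ and $\|\Bv\|\lesssim E$. Lemma~\ref{lem:4.4} and (\ref{4.8}) give $\|\Bv\|\lesssim a+\ve$. Poincar\'e's inequality in $t$ gives $\|\Bu-\Bv\|\lesssim h\|\nabla\Bu\|\lesssim\ve$. Thus $\|\Bu\|\lesssim\min\{a+\ve,E\}$, and in particular $\|\Bu\|^2\lesssim aE+\ve^2$. These are the last two assertions of Theorem~\ref{th:3.4}.
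\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{th:3.2}--\ref{th:3.4}]
We return to the original surface $S$. Let $1\le\alpha\le\beta\le1/h$ and $m=\sqrt\alpha$. It is enough to satisfy (\ref{3.3}) up to constant factors, since $\ve$ can afterwards be multiplied by a constant.

\textbf{Step 1. Reduction to planar profiles.} Fix a point $x_0\in\tilde S$ and a small $\rho>0$, both specified below. Let $s(x)$ be the geodesic distance from $x$ to $x_0$, minus $\rho$. Near $\{0\le s\le\rho\}$ the field $\Bt=\nabla_Ss$ is a $C^1$ unit tangent field. Given a Lipschitz profile $\BU(s,t)=(U_1,U_2)$, we set
\[
\Bu(x+t\Bn)=U_1(s(x),t)\,\Bt(x)+U_2(s(x),t)\,\Bn(x).
\]
Our profiles will vanish at all points of $\Omega$ with $s\notin[0,\rho]$. In $\Omega$ we have $\nabla s=\Bt+O(h)$ and $\nabla t=\Bn$. Up to an error $O(|\BU|+h|\nabla\BU|)$, the matrix $\nabla\Bu$ therefore acts as $\nabla\BU$ in the plane of $\Bt,\Bn$ and as zero on its orthogonal complement. Hence
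\begin{equation}
\label{5.6}
\begin{gathered}
|\Bu|=|\BU|,\qquad\Bu\cdot\Bn=U_2,\qquad|\nabla\Bu|\ge|\partial_t\BU|,\\
d(\Bu)\le\dist(\BI+\nabla\BU,SO(2))+C(|\BU|+h|\nabla\BU|).
\end{gathered}
\end{equation}
Two of the three profiles come from a plane curve $\gamma$ with $\gamma'=(1+\sigma)(\cos\omega,\sin\omega)$, through the formula
\[
(s,t)+\BU(s,t)=\gamma(s)+t(-\sin\omega(s),\cos\omega(s)).
\]
In this case $\BI+\nabla\BU$ is the rotation by $\omega$ times $\operatorname{diag}(1+\sigma-t\omega',1)$, so
\begin{equation}
\label{5.7}
\dist(\BI+\nabla\BU,SO(2))\le|\sigma|+c_1h|\omega'|.
\end{equation}
On an interval where $\omega=\pi$ and $\gamma_2=0$, one has $U_2=-2t$ and $|\nabla\Bu|\ge2$. To turn the curve around we use the function $\omega_0$ on $[0,1]$ that goes from $\pi$ down to $-\pi/2$ and then up to $0$, with $|\omega_0'|=2\pi$. It satisfies $\int_0^1\sin\omega_0=0$, so the turn returns the curve to its original height.

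\textbf{Step 2. A fold at a free edge.} In case (F) take $x_0\notin S$ close to $S$, and let $\rho$ be its geodesic distance from $S$. Then $s\ge0$ on $S$. Let $\mathcal A(\ell)=|\{x\in S:s(x)<\ell\}|$, and call a small $\ell$ \emph{good} if $\mathcal A(3\ell)\le C_*\mathcal A(\ell)$, for a large fixed $C_*$. Since $\mathcal A(\ell)\ge c\ell^{N-1}$, there are always arbitrarily small good $\ell$. If $\partial S$ has a $C^2$ piece, we place $x_0$ on the outer normal geodesic from a point of this piece, with $\rho$ small. The geodesic sphere $\{s=0\}$ then touches $S$ at that point only, and the contact is nondegenerate. Thus $\mathcal A(\ell)\asymp\ell^{N/2}$, and every small $\ell$ is good.

Put
\[
k=\min\big\{m^{p+1},\,(\beta^pm^{1-p})^{\frac1{p+1}}\big\},\qquad r=hm,\qquad\ell=hk.
\]
Then $h\le r\le\ell\le h^{1/(p+1)}$. Suppose that $\ell$ is good, and write $\mathcal A=\mathcal A(\ell)$. By averaging, there is $\ell'\in[\ell,2\ell]$ such that $S\cap\{\ell'<s<\ell'+r\}$ has area at most $C_*\mathcal Ar/\ell$. Take $\sigma=0$ and
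\[
\omega=\pi\ \text{ on }[0,\ell'],\qquad\omega=\omega_0\Big(\frac{s-\ell'}r\Big)\ \text{ on }[\ell',\ell'+r],
\]
with $\omega=0$ and $\gamma(s)=(s,0)$ for $s\ge\ell'+r$. Then $|\BU|\lesssim\ell$ and $|\nabla\BU|\lesssim1$. Moreover $|U_2|\lesssim r$ in the turn and $|U_2|\lesssim h$ elsewhere. Let $\ve^p=\mathcal Am^{1-p}/k$. From (\ref{5.6}), (\ref{5.7}) and the definition of $k$ we get
\begin{align*}
\|\Bu\|^p&\lesssim\mathcal A\ell^p=(h\ve)^pk^{p+1}m^{p-1}\le(\beta h\ve)^p\le\ve^p,\\
\|\Bu\cdot\Bn\|^p&\lesssim\mathcal A(h^p+r^{p+1}/\ell)\le2(\alpha h\ve)^p,\\
\|d(\Bu)\|^p&\lesssim\mathcal A(h/r)^p\,r/\ell+\mathcal A\ell^p\le2\ve^p.
\end{align*}
On the other hand $\|\nabla\Bu\|^p\ge c\mathcal A=c\,\ve^pkm^{p-1}$, and
\[
(km^{p-1})^{1/p}=\min\big\{\alpha,(\alpha^{\frac{p-1}2}\beta)^{\frac1{p+1}}\big\}\ge\sqrt\alpha.
\]
Thus $K_h(\alpha,\beta)\ge c\Psi(\alpha,\beta)$ whenever $hk$ is good. This proves (\ref{3.5}) in case (F).

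\textbf{Step 3. An interior pleat.} In case (C) take a geodesic ball of small radius $3\rho$ inside $S^\circ$, with center $x_0$. For $0\le s_1<s_2\le\rho$ the set $\{s_1<s<s_2\}$ has area comparable to $s_2-s_1$. Assume first that $\beta\ge m^{1+p'}$, and put
\[
k=\min\big\{m^{p+1},\,(\beta/m)^{1/p'}\big\},\qquad j=mk^{p'},\qquad r=hm,\qquad\ell=hk,\qquad L=\frac{\rho hj}2.
\]
Then $m\le k\le j\le\beta$. Also $\ell\le h^{1/p}$, so that $3\ell+L\le\rho$ for small $h$. Take $\gamma(s)=(s,0)$ for $s\le0$, and
\[
\omega=\omega_0\Big(1-\frac sr\Big)\ \text{ on }[0,r],\quad\omega=\pi\ \text{ on }[r,r+\ell],\quad\omega=\omega_0\Big(\frac{s-r-\ell}r\Big)\ \text{ on }[r+\ell,2r+\ell],
\]
with $\omega=0$ elsewhere. The pleat uses up the length $\Delta=\int(1-\cos\omega)\le6\ell$. We recover it by taking $\sigma=\Delta/L$ on $[3\ell,3\ell+L]$ and $\sigma=0$ elsewhere. Then $\BU$ vanishes outside $[0,3\ell+L]$, so $\Bu$ is admissible. We have $|\BU|\lesssim\ell$ and $|\nabla\BU|\lesssim1$. Moreover $|U_2|\lesssim r$ in the two turns, $|U_2|\lesssim h$ between them, and $U_2=0$ elsewhere. Let $\ve^p=hm^{1-p}$. Since $j^{p-1}=m^{p-1}k^p$, we get
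\begin{align*}
\|\Bu\|^p&\lesssim\ell^phj=(jh\ve)^p\le(\beta h\ve)^p\le\ve^p,\\
\|\Bu\cdot\Bn\|^p&\lesssim r^{p+1}+\ell h^p\le2(\alpha h\ve)^p,\\
\|d(\Bu)\|^p&\lesssim r(h/r)^p+\ell^p(hj)^{1-p}+\ell^phj\le3\ve^p.
\end{align*}
On the other hand $\|\nabla\Bu\|^p\ge c\ell=c\,\ve^pkm^{p-1}$, and
\[
(km^{p-1})^{1/p}=\min\big\{\alpha,(\alpha^{\frac{p-1}2}\beta)^{\frac{p-1}{p^2}}\big\}\ge\sqrt\alpha.
\]
Thus $K_h(\alpha,\beta)\ge c\Psi(\alpha,\beta)$.

\textbf{Step 4. A ripple.} If $\beta<m^{1+p'}$ in case (C), then $\Psi(\alpha,\beta)\le2m$, and a Kirchhoff Ansatz like the one in \cite{H1,H2} suffices. Fix $0\ne W\in C_c^\infty(0,1)$, let $r=hm\le\sqrt h$, and put
\[
\BU=\frac1m\big(-tW'(s/r),\ rW(s/r)\big).
\]
The matrix $\nabla\BU$ has a skew part $O(1/m)$ and a symmetric part $O(1/m^2)$. Also $|\BU|\lesssim h\le m^{-2}$. So $d(\Bu)\lesssim m^{-2}$ by (\ref{5.6}). With $\ve=r^{1/p}m^{-2}$ we obtain $\|d(\Bu)\|\lesssim\ve$, $\|\Bu\|\lesssim\alpha h\ve$ and $\|\nabla\Bu\|\ge cm\ve$. The proof of Theorem~\ref{th:3.3} is complete.

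\textbf{Step 5. Optimality of $\theta_*$ and $\mu$.} Suppose that (\ref{1.3}) holds for some $\theta>\theta_*$, with a constant $C_0$. Then $K_h^2\le C_0(\alpha^\theta\beta^{1-\theta}+2)$ whenever $\beta\le1/h$. Fix $\alpha\geq1$ and let $\beta=\alpha^{\frac1\kappa-\frac{p-1}2}\ge\alpha^2$. Take $h$ small, and in case (F) such that $hk$ is good; this is possible because $k$ does not depend on $h$. By Steps 2--4 and (\ref{5.5}),
\[
c\,\alpha^2\le C_0\big(\alpha^2(\alpha/\beta)^{\theta-\theta_*}+2\big),
\]
which is false for large $\alpha$. This proves Theorem~\ref{th:3.2}.

Suppose that (\ref{3.6}) holds with a constant $C_0$ and with a factor $\Gamma_h$ in place of $h^{-\mu}$. Then $K_h(\alpha,1/h)^2\le C_0(\alpha+1+\Gamma_h)$. Take $\alpha=\lambda h^{-\mu}$ with $\lambda\in(0,1)$ fixed. Since $\mu\kappa(p-1)+2\kappa=\mu$, the estimate (\ref{3.5}) gives for small $h$
\[
c\,\lambda^{\kappa(p-1)}h^{-\mu}\le C_0(2\lambda h^{-\mu}+\Gamma_h).
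\]
As $\kappa(p-1)<1$, a small $\lambda$ yields $\liminf_{h\to0}h^\mu\Gamma_h>0$. This proves Theorem~\ref{th:3.4}.
\end{proof}

\section{Some remarks}
\label{sec:6}

The estimate of \cite{H4} is stated for the distance of a deformation $\By$ from an arbitrary rigid motion $\BQ x+\bm c$. Our results take that form when they are applied to $\Bu=\BQ^T(\By-\bm c)-x$. The normal component is then $(\By-\BQ x-\bm c)\cdot\BQ\Bn$. Unlike \cite{H4}, we need a regular mid-surface, since the proofs differentiate $\Bn$.

The failure of (\ref{1.3}) for $\theta>\theta_*$ is not caused by large strains. By (\ref{5.6}) and (\ref{5.7}), the fold and the pleat satisfy $d(\Bu)\lesssim1/m+\ell$ pointwise. In Step 5 this is as small as we wish. So Theorem~\ref{th:3.2} remains true in the class of deformations whose gradients lie in any prescribed neighborhood of $SO(N)$. As is customary for rigidity estimates, we do not require the deformations to be globally injective.

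The upper bounds hold for all values of the parameters, while the lower bound in (\ref{3.5}) is proved for $\beta\le1/h$. Beyond that range the displacement may be much larger than the strain. The size of $K_h$ then involves the isometric and nearly isometric bendings of the particular surface $S$, and we make no claim of optimality there. For clamped domains, Theorem~\ref{th:3.4} reduces this remaining question to the normal component alone: any estimate $\|\Bu\cdot\Bn\|\le C_h\|d(\Bu)\|$ with $C_h\ge1$ implies $\|\nabla\Bu\|^2\le CC_hh^{-1}\|d(\Bu)\|^2$, whatever the curvature of $S$.

\end{document}
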